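\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\Gph}{G_{ph}}
\newcommand{\Eph}{E_{ph}}
\newcommand{\av}[2]{\operatorname{av}_{#1}(#2)}
\newcommand{\osc}{\operatorname{osc}}

\title{On the Convergence and the Kinetic Energy of Inertial Hegselmann-Krause Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \textit{inertial Hegselmann-Krause dynamics}, each of $n$ agents moves a fraction of the way to the average opinion of its neighbors, and this fraction may be chosen arbitrarily for every agent at every step. Chazelle and Wang, who introduced the model, bounded the sum of the squared step lengths and proved convergence when each agent either never moves or always takes the full step. We prove that the dynamics converge with no assumption on the fractions, in every dimension and on every physical connectivity graph. In fact, the squared displacement of an agent over any period is at most $2^{6n^4}$ times the energy lost in that period. We then determine exactly which kinetic energies are always finite. For scalar opinions, the total distance traveled is bounded independently of the initial state and of the fractions. In the plane, nine agents can change their influence graph at every step, and the $s$-th powers of their step lengths can have an infinite sum for every $s<2$.
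\end{abstract}

\section{INTRODUCTION}

Opinion dynamics asks what becomes of a group whose members repeatedly adjust their views toward those of the people they listen to. The same question arises in engineering, where the members are robots or processors that average local data. In either setting, it is rarely realistic to suppose that all members respond equally fast, or that a given member responds equally fast at all times.

A standard model in this area is that of Hegselmann and Krause~\cite{HK} (the \textit{HK model}). Its agents hold opinions in $\R^d$, and at each step every agent adopts the average of the opinions lying within a fixed distance of its own. A system of $n$ agents stops after $O(n^3)$ steps if $d=1$~\cite{BBCN}, and after $O(n^4)$ steps in every dimension~\cite{Mar}. Restricting communication to the edges of a physical connectivity graph gives the \textit{social HK model}~\cite{For,BS}. Parasnis, Franceschetti and Touri~\cite{PFT} showed that its trajectories need not terminate, and that they can take arbitrarily long to approach their limits. The limits nevertheless exist, by general theorems on reciprocal averaging~\cite{Lor,HT}.

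When the agents differ from one another, reciprocity is lost and convergence itself is in question. Agents may differ in how far they listen, or in how strongly they respond. For the first kind of difference, convergence was recently shown to fail~\cite{ET,HOW,PZ}, already for six agents with scalar opinions~\cite{ET}. The second kind is described by the \textit{inertial HK model} of Chazelle and Wang~\cite{CW}. Here agent $i$ covers, at time $k$, an arbitrary fraction $\lambda_i[k]\in[0,1]$ of the way to the average of its neighbors. The model includes closed-minded agents, time-varying stubbornness, and asynchronous updates under any schedule.

Chazelle and Wang proved that the squared step lengths of an inertial system have a finite sum. They used this to settle a long-standing conjecture, namely convergence when each $\lambda_i$ is identically $0$ or identically $1$. Li~\cite{Li1,Li2} studied the same dynamics under the name \textit{mixed HK model}, and obtained convergence and consensus results under additional hypotheses on the fractions or on the interactions. Square-summable steps do not by themselves exclude perpetual oscillation, and to our knowledge the convergence of general inertial systems has remained open, even for $d=1$.

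We settle this problem by an energy argument. In~\cite{PFT}, each link break is shown to cost a definite amount of energy, so that breaks are few, and the dynamics between structural changes are treated by linear algebra. With arbitrary fractions a link break has no minimum cost, and links may break infinitely often. We therefore charge something else to the energy: the distance covered by agents that are far from the average of their neighbors. All remaining moves nearly satisfy one of finitely many linear equations, and we show that such moves cannot carry an agent far. That step uses an induction on the number of constraints in use, a device borrowed from the study of unrestricted products of projections~\cite{Mes,KKM,GT}.

Section~\ref{sec:model} sets up the model. In Section~\ref{sec:conv}, we bound displacement by energy loss and deduce that every inertial HK system converges (Proposition~\ref{prop:main}). In Section~\ref{sec:kinetic}, we show that scalar trajectories have uniformly bounded length (Proposition~\ref{prop:line}), whereas in the plane the exponent $2$ of Chazelle and Wang cannot be lowered (Proposition~\ref{prop:plane}). Thus, for $d\geq2$, convergence cannot be proved by showing that the graph stabilizes or that the trajectory has finite length. Section~\ref{sec:conclusion} lists some open questions.

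\textbf{Notation:} We write $[n]:=\{1,\ldots,n\}$ and assume $n\geq2$. The Euclidean norm is $\|\cdot\|$, and $\|\cdot\|_1$ and $\|\cdot\|_\infty$ have their usual meanings. For a nonempty set $S\subseteq[n]$ and a vector $u$ indexed by $[n]$, we let $u_S$ be the restriction of $u$ to $S$ and put $\av{S}{u}:=|S|^{-1}\sum_{j\in S}u_j$. The subspace of vectors in $\R^n$ that vanish outside $S$ is denoted by $\R^S$. Positive parts $(\cdot)_+$ and inequalities between vectors are taken entrywise. Sums over edges run over unordered pairs of distinct vertices.

\section{PROBLEM FORMULATION}\label{sec:model}

\subsection{Original Model}
Agent $i\in[n]$ holds the opinion $x_i[k]\in\R^d$ at time $k=0,1,\ldots$, and $x[k]$ is the list of all opinions. We fix an undirected \emph{physical connectivity graph} $\Gph=([n],\Eph)$, and give each edge $\{i,j\}$ a \emph{confidence bound} $R_{ij}=R_{ji}>0$. An edge is a \emph{link} at time $k$ if $\|x_i[k]-x_j[k]\|\leq R_{ij}$. The links form the \emph{influence graph} $\tilde G[k]$. The neighborhood $\Nb_i[k]$ consists of $i$ and the agents linked to $i$, and its size is $n_i[k]$.

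In the social HK model all the bounds are equal, and $x_i[k+1]=\av{\Nb_i[k]}{x[k]}$. The classical HK model is the case in which $\Gph$ is also complete.

\subsection{Modification}
Define the \emph{residual} of agent $i$ by
\[
r_i[k]:=\av{\Nb_i[k]}{x[k]}-x_i[k].
\]
An \emph{inertial HK system} is a sequence satisfying
\begin{equation}\label{eq:update}
x_i[k+1]=x_i[k]+\lambda_i[k]\,r_i[k],\qquad \lambda_i[k]\in[0,1].
\end{equation}
As in~\cite{CW}, we call the numbers $\lambda_i[k]$ \emph{inertias}. Nothing else is assumed about them. They may vanish, tend to zero at unrelated rates, or be chosen by an adversary who knows the state. We write $v_i[k]:=x_i[k+1]-x_i[k]$, and omit $[k]$ when the time is clear. The model of~\cite{CW} has $\Gph$ complete and all $R_{ij}=1$. Our convergence results hold in the generality above, and our planar example lies within the model of~\cite{CW}.

\subsection{State-Space Representation}
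Let $A[k]$ be the stochastic matrix whose $i$-th row is uniform on $\Nb_i[k]$, and let $\Lambda[k]$ be the diagonal matrix of inertias. Then \eqref{eq:update} reads
\[
x[k+1]=\big(I-\Lambda[k]+\Lambda[k]A[k]\big)\,x[k].
\]
Along a link, the weights $\lambda_i/n_i$ and $\lambda_j/n_j$ can have any ratio, so the theorems of~\cite{Lor,HT} do not apply. Symmetry of the graph alone is not enough either: an agent that is linked alternately to two motionless agents with different opinions can oscillate forever. Any proof of convergence must use the way in which $\tilde G[k]$ depends on the state.

\section{ANALYSIS OF CONVERGENCE}\label{sec:conv}

That dependence enters through the following Lyapunov function, which goes back to~\cite{RMF} and underlies~\cite{Mar,BS,PFT,CW}.

\begin{definition}[Energy]
The energy at time $k$ is
\[
\En[k]:=\sum_{\{i,j\}\in\Eph}\min\big(\|x_i[k]-x_j[k]\|^2,\,R_{ij}^2\big).
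\]
\end{definition}

Thus $0\leq\En[k]\leq\En_{\max}:=\sum_{\{i,j\}\in\Eph}R_{ij}^2$. The next lemma is a version of the decrement bounds in~\cite{CW,Li1}. We will need both of its terms, and it matters that the first is linear in the inertias.

\begin{lemma}\label{lem:energy}
Let $\mathcal F[k]$ be the set of edges that are links at time $k+1$ but not at time $k$. Then
\[
\En[k]-\En[k+1]\geq 2\sum_{i=1}^n\lambda_i[k]\,\|r_i[k]\|^2+\sum_{\{i,j\}\in\mathcal F[k]}\big(R_{ij}^2-\|x_i[k+1]-x_j[k+1]\|^2\big).
\]
\end{lemma}
\begin{proof}
The edges that are not links at time $k$ contribute exactly the second sum to $\En[k]-\En[k+1]$. For each link of $\tilde G[k]$, we bound its term in $\En[k+1]$ by the squared distance. The links therefore increase the energy by at most
\begin{align*}
\sum_{\text{links}}\big(2\langle x_i-x_j,v_i-v_j\rangle+\|v_i-v_j\|^2\big)
&\leq-2\sum_i n_i\langle r_i,v_i\rangle+2\sum_i(n_i-1)\|v_i\|^2\\
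&=-2\sum_i\lambda_i\big(n_i-(n_i-1)\lambda_i\big)\|r_i\|^2.
\end{align*}
Since $\lambda_i\leq1$, we have $n_i-(n_i-1)\lambda_i\geq1$.
\end{proof}

By Lemma~\ref{lem:energy}, an agent with a large residual pays for the distance it covers. To handle the agents with small residuals, we pass to a scalar setting in which the neighborhoods are arbitrary.

\begin{definition}[Averaging Sequence]
Let $I$ be a finite interval of integers. A sequence $(y[k])_{k\in I}$ in $\R^n$ is an averaging sequence if, whenever $k,k+1\in I$ and $i\in[n]$,
\[
y_i[k+1]=y_i[k]+\lambda_i[k]f_i[k],\qquad f_i[k]:=\av{N_i[k]}{y[k]}-y_i[k],
\]
for some $\lambda_i[k]\in[0,1]$ and some set $N_i[k]\subseteq[n]$ containing $i$. The pair $(i,k)$ is a \emph{move}, and its \emph{length} is $\lambda_i[k]\,|f_i[k]|$. Given $\delta>0$, the move is \emph{weak} if $|f_i[k]|\leq\delta$, and \emph{strong} otherwise.
\end{definition}

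We will use an approximate form of the maximum principle.

\begin{lemma}\label{lem:max}
Let $u\in\R^n$, $\eta\geq0$, and $i_0,\ldots,i_p\in[n]$ with $p\leq n-1$. Put $M:=u_{i_0}$. Suppose that for each $l<p$ there is a set $N_l\subseteq[n]$ containing $i_{l+1}$ such that $u_j\leq M$ for all $j\in N_l$ and $\av{N_l}{u}\geq u_{i_l}-\eta$. Then $u_{i_p}\geq M-n^n\eta$.
\end{lemma}
\begin{proof}
We have $M-u_{i_{l+1}}\leq\sum_{j\in N_l}(M-u_j)\leq n(M-u_{i_l}+\eta)$. Iterating gives $M-u_{i_p}\leq(n+\cdots+n^p)\eta\leq n^n\eta$.
\end{proof}

The following lemma is the core of the proof. It says that weak moves cannot accumulate, however many of them there are.

\begin{lemma}\label{lem:confine}
Let $(y[k])_{k\in I}$ be an averaging sequence and let $\delta>0$. If the strong moves have total length at most $\delta$, then
\[
\osc(I):=\max_{k,k'\in I}\|y[k]-y[k']\|_\infty\leq2^{3n^4}\delta .
\]
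\end{lemma}
\begin{proof}
Every move has length at most $\delta$, and the hypothesis passes to subintervals of $I$. Say that a weak move $(i,k)$ \emph{uses} the arc $i\to j$ if $j\in N_i[k]\setminus\{i\}$. Let $H(I)$ be the directed graph on $[n]$ formed by the arcs used by the weak moves of $(y[k])_{k\in I}$, and let $m$ be its number of arcs. We prove by induction on $m$ that
\begin{equation}\label{eq:induction}
\osc(I)\leq\kappa^m\delta,\qquad\kappa:=2^{3n^2}.
\end{equation}
This suffices because $m\leq n^2$. If $m=0$, all weak moves have length zero and \eqref{eq:induction} holds. Let $m\geq1$, and put $\rho:=\kappa^{m-1}\delta\geq\delta$ and $\epsilon:=5\rho$.

\textit{Step 1: Every arc gives an approximate equation at every time.} Fix an arc $i\to j$ of $H(I)$ and a time $k\in I$. If the arc is used at some time $k'\geq k$, take the first such $k'$. The arc is then missing from $H([k,k'])$, so $\|y[k]-y[k']\|_\infty\leq\rho$ by induction. Otherwise, take the last time $k'<k$ at which it is used. The arc is then missing from $H([k'+1,k])$, so $\|y[k]-y[k']\|_\infty\leq\rho+\delta$.

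In both cases $|f_i[k']|\leq\delta$ and $\|y[k]-y[k']\|_\infty\leq2\rho$. Hence the set $N:=N_i[k']$ satisfies
\begin{equation}\label{eq:approx}
j\in N,\qquad\big|\av{N}{y[k]}-y_i[k]\big|\leq\delta+4\rho\leq\epsilon .
\end{equation}
Moreover, every element of $N\setminus\{i\}$ is an out-neighbor of $i$ in $H(I)$.

\textit{Step 2: The terminal components barely move.} Let $C$ be a strongly connected component of $H(I)$ with no outgoing arc, possibly a single vertex. Let $k_1:=\min I$. Every vertex of $C$ can be reached from a maximizer of $y[k_1]$ over $C$ along at most $n-1$ arcs, and the sets in \eqref{eq:approx} for these arcs lie in $C$. By Lemma~\ref{lem:max}, the values $y_i[k_1]$, $i\in C$, lie in an interval of length $n^n\epsilon$.

A weak move of an agent in $C$ takes it to a convex combination of the current values in $C$. So the maximum over $C$ can increase, and the minimum can decrease, only through strong moves, and by at most $\delta$ in total. Writing $Z$ for the union of all such components $C$, we obtain
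\begin{equation}\label{eq:terminal}
|y_i[k]-y_i[k']|\leq n^n\epsilon+2\delta\qquad\text{for all }i\in Z\text{ and }k,k'\in I.
\end{equation}

\textit{Step 3: The other agents are nearly determined by a label.} From each $i\notin Z$ there is a directed path to $Z$. Let $i\to\pi(i)$ be the first arc of a shortest one. For each time $k$, choose for this arc a set $N_i$ as in \eqref{eq:approx}, and call the tuple $(N_i)_{i\notin Z}$ the \emph{label} of $k$. There are at most $2^{n(n-1)}$ labels.

Suppose $k$ and $k'$ have the same label, and put $u:=y[k]-y[k']$. Then $|\av{N_i}{u}-u_i|\leq2\epsilon$ for all $i\notin Z$. Start from a maximizer of $u$ over $[n]$ and follow $\pi$ until $Z$ is reached. Lemma~\ref{lem:max} and \eqref{eq:terminal} give $\max_iu_i\leq3n^n\epsilon+2\delta\leq16n^n\rho$. Exchanging $k$ and $k'$, we conclude that
\begin{equation}\label{eq:label}
\|y[k]-y[k']\|_\infty\leq16n^n\rho\qquad\text{whenever $k$ and $k'$ have the same label.}
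\end{equation}

\textit{Step 4: Chaining.} Let $k<k'$ be any two times in $I$. From $k$, jump to the last time in $[k,k']$ that has the same label as $k$. If this time is not $k'$, advance by one step and repeat. No label serves for two jumps. By \eqref{eq:label} and the inequality $n\leq2^{n-1}$,
\[
\|y[k]-y[k']\|_\infty\leq2^{n(n-1)}(16n^n\rho+\delta)\leq17\cdot4^{n(n-1)}\rho\leq\kappa\rho .
\]
This proves \eqref{eq:induction}.
\end{proof}

We can now prove our main result.

\begin{proposition}\label{prop:main}
In every inertial HK system, for all $i\in[n]$ and all $k_1\leq k_2$,
\begin{equation}\label{eq:main}
\|x_i[k_2]-x_i[k_1]\|^2\leq2^{6n^4}\big(\En[k_1]-\En[k_2]\big).
\end{equation}
In particular, $\lim_{k\to\infty}x[k]$ exists for every dimension, physical connectivity graph, initial state and sequence of inertias.
\end{proposition}
\begin{proof}
Let $\delta:=(\En[k_1]-\En[k_2])^{1/2}$. If $\delta=0$, then by Lemma~\ref{lem:energy} no agent changes its opinion between $k_1$ and $k_2$. So let $\delta>0$, and fix a unit vector $e\in\R^d$. The projections $y_j[k]:=\langle x_j[k],e\rangle$ form an averaging sequence on $[k_1,k_2]$ with $|f_j[k]|\leq\|r_j[k]\|$. By Lemma~\ref{lem:energy}, its strong moves have total length at most
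\[
\frac1\delta\sum_{k=k_1}^{k_2-1}\sum_{j=1}^n\lambda_j[k]\,\|r_j[k]\|^2\leq\frac\delta2 .
\]
Lemma~\ref{lem:confine} gives $\langle x_i[k_2]-x_i[k_1],e\rangle\leq2^{3n^4}\delta$. As $e$ is arbitrary, \eqref{eq:main} follows. Finally, $\En[k]$ is non-increasing and non-negative, hence convergent, so $x[k]$ is a Cauchy sequence by \eqref{eq:main}.
\end{proof}

There can be no uniform bound on the time of convergence, since the inertias may vanish for a long while. As shown in~\cite{PFT}, such a bound can fail even when all inertias equal $1$. What is uniformly bounded is the number of fluctuations.

\begin{corollary}\label{cor:fluct}
For $\epsilon>0$, there are at most $2^{6n^4}\En_{\max}/\epsilon^2$ non-overlapping time intervals $[k_1,k_2]$ such that $\|x_i[k_2]-x_i[k_1]\|\geq\epsilon$ for some $i$.
\end{corollary}
\begin{proof}
By \eqref{eq:main}, the energy drops by at least $2^{-6n^4}\epsilon^2$ over each such interval.
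\end{proof}

\begin{remark}
Lemma~\ref{lem:confine} uses no symmetry, so it also applies to the model with agent-dependent confidence bounds and full steps. Apply it to each coordinate, with $\delta$ equal to the supremum of all step lengths after a given time. There are then no strong moves. Hence a trajectory of that model converges if and only if its steps tend to zero. The periodic orbits of~\cite{ET,PZ} are typical in this respect: every non-convergent trajectory takes infinitely many steps longer than some fixed positive number.
\end{remark}

\section{BOUNDS ON THE KINETIC ENERGY}\label{sec:kinetic}

Having shown that the agents come to rest, we ask how much they travel on the way. The following measure is due to Chazelle~\cite{Cha}.

\begin{definition}[Kinetic $s$-Energy]
For $s>0$, let $K(s):=\sum_{k\geq0}\sum_{i=1}^n\|x_i[k+1]-x_i[k]\|^s$.
\end{definition}

Lemma~\ref{lem:energy} contains the bound $K(2)\leq\En_{\max}/2$ of~\cite{CW}. Whether the exponent can be lowered turns out to depend on the dimension.

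\subsection{Upper Bound for Scalar Opinions}

On the line, we will see that the cheap moves near any given state are gradient steps for one convex function, even though the graph keeps changing. We first collect some facts about functions of this type.

Let $\mathcal D$ be a set of ordered pairs of distinct agents, and define the matrix $B$ by $(By)_{(i,j)}:=y_i-y_j$ for $(i,j)\in\mathcal D$. For $y\in\R^n$ and nonempty $S\subseteq[n]$, put
\[
Q(y):=\tfrac12\|(By)_+\|^2,\qquad\phi(y):=-\nabla Q(y),\qquad q_S(y):=\Big(Q(y)-\min_{h\in\R^S}Q(y+h)\Big)^{1/2}.
\]
The minimum is attained. Indeed, $2Q(y)=\min_{w\geq0}\|By+w\|^2$, and the set $\{B(y+h)+w:h\in\R^S,\,w\geq0\}$ is a polyhedron, hence closed.

We will use Hoffman's bound~\cite{Hof}: for each real matrix $M$ there is a constant $c_M$ such that, whenever the polyhedron $\{h:Mh\leq b\}$ is nonempty, its distance from any point $h_0$ is at most $c_M\|(Mh_0-b)_+\|$.

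\begin{lemma}\label{lem:qS}
There is a constant $L\geq1$, depending only on $n$ and $\mathcal D$, such that for all $S$ and all $y,g\in\R^n$:
\begin{enumerate}
\item[(a)] $L^{-1}\|\phi_S(y)\|_\infty\leq q_S(y)\leq L\|\phi_S(y)\|_\infty$;
\item[(b)] $q_S(y+g)\leq q_S(y)+L\|g\|_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $y'$ minimize $Q$ over $y+\R^S$, and put $z:=(By)_+$ and $z':=(By')_+$. Then $\nabla Q(y)=B^Tz$, and $\nabla Q(y')=B^Tz'$ vanishes on $S$. For real $\alpha,\beta$ we have
\[
\tfrac12\alpha_+^2-\tfrac12\beta_+^2-\beta_+(\alpha-\beta)\geq\tfrac12(\alpha_+-\beta_+)^2 .
\]
Summing this over the entries of $By$ and $By'$, and using $\langle B^Tz',y-y'\rangle=0$, gives
\begin{equation}\label{eq:zz}
\|z-z'\|\leq\sqrt2\,q_S(y).
\end{equation}
Since $\phi_S(y)=-(B^T(z-z'))_S$, the left inequality in (a) follows.

The polyhedron $\{h\in\R^S:B(y+h)\leq z'\}$ contains $y'-y$. By Hoffman's bound, it contains some $h$ with $\|h\|\leq c\|(By-z')_+\|\leq c\|z-z'\|$, where $c$ depends only on $B$ and $S$. For this $h$ we have $Q(y+h)\leq Q(y')$. Convexity and \eqref{eq:zz} then yield
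\[
q_S(y)^2\leq Q(y)-Q(y+h)\leq\langle\phi(y),h\rangle\leq\sqrt2\,c\,\|\phi_S(y)\|\,q_S(y),
\]
which gives the right inequality in (a).

For (b), note that $Q(y+g)\leq Q(y)+\langle z,Bg\rangle+\frac12\|Bg\|^2$. By convexity, $Q\geq Q(y')+\langle z',Bg\rangle$ everywhere on $y+g+\R^S$. Subtracting and using \eqref{eq:zz}, we get $q_S(y+g)^2\leq(q_S(y)+\|Bg\|/\sqrt2)^2$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $d=1$, and fix $\Gph$ and the confidence bounds. For every $x^*\in\R^n$ there are $\epsilon>0$ and $C<\infty$ with the following property. If an inertial HK system satisfies $\|x[k]-x^*\|_\infty<\epsilon$ for all $k\in[k_1,k_2]$, then $\sum_{k=k_1}^{k_2-1}\|v[k]\|_1\leq C$.
\end{lemma}
\begin{proof}
Constants in this proof depend only on $x^*$, $\Gph$ and the confidence bounds. Sums over $k$ run from $k_1$ to $k_2-1$. Put $y[k]:=x[k]-x^*$.

\textit{Step 1: Local form of the dynamics.} Call an edge \emph{critical} if $|x_i^*-x_j^*|=R_{ij}$. Take $\epsilon$ so small that $2\epsilon<R_{ij}$ for every edge, and that no other edge changes its status within distance $\epsilon$ of $x^*$. Let $\mathcal D$ contain both orientations of each edge with $|x_i^*-x_j^*|<R_{ij}$, and the orientation $(i,j)$ of each critical edge with $x_j^*-x_i^*=R_{ij}$. Such a critical edge is a link exactly when $y_i\geq y_j$. Therefore, whatever the current graph is,
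\[
Q(y)=\tfrac12\sum_{\text{links}}(y_i-y_j)^2,\qquad\phi_i(y)=\sum_{j\in\Nb_i}(y_j-y_i),\qquad n_ir_i=b_i+\phi_i(y),
\]
where $b_i[k]:=\sum_{j\in\Nb_i[k]}(x_j^*-x_i^*)$.

There is a constant $b_*>0$ such that every nonzero sum of the form $\sum_{j\in N}(x_j^*-x_i^*)$ has absolute value at least $2b_*$. Shrink $\epsilon$ so that $|\phi_i|\leq2n\epsilon\leq b_*$. Split the step as $v=u+w$, where $u_i:=v_i$ if $b_i=0$ and $u_i:=0$ otherwise. Then
\begin{equation}\label{eq:u}
u_i=\mu_i\phi_i(y)\qquad\text{for some }\mu_i\in[0,1/n_i].
\end{equation}

\textit{Step 2: What the energy pays for.} If $b_i\neq0$, then $|r_i|\geq b_*/n$, so $|w_i|\leq(n/b_*)\lambda_ir_i^2$. Next, let $\Gamma[k]$ be the sum of $(y_i[k+1]-y_j[k+1])_+$ over the critical pairs $(i,j)\in\mathcal D$ that are not links at time $k$. A term $\gamma>0$ of this sum comes from an edge of $\mathcal F[k]$, which contributes $R_{ij}^2-(R_{ij}-\gamma)^2\geq R_{ij}\gamma$ to the bound in Lemma~\ref{lem:energy}. That lemma thus gives a constant $C_1$ with
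\begin{equation}\label{eq:paid}
\sum_k\big(\|w[k]\|_1+\Gamma[k]\big)\leq C_1 .
\end{equation}
It remains to bound $\sum_k\|u[k]\|_1$.

\textit{Step 3: One potential for each rank.} With $L$ from Lemma~\ref{lem:qS}, put $\theta:=L^{-2}$ and
\[
p_m(y):=\min_{|S|\geq m}\theta^{|S|}q_S(y),\qquad m\in[n].
\]
Fix $k$ and $m$, write $y=y[k]$, and order the agents as $i_1,\ldots,i_n$ so that $|\phi_{i_1}(y)|\leq\cdots\leq|\phi_{i_n}(y)|$. Let $S$ be a set of largest size among those attaining $p_m(y)$.

If some $j\notin S$ had $|\phi_j|\leq\|\phi_S\|_\infty$, Lemma~\ref{lem:qS}(a) would give $q_{S\cup\{j\}}\leq L^2q_S$. Then $S\cup\{j\}$ would also attain the minimum, contrary to the choice of $S$. Since $|S|\geq m$, it follows that $S$ contains $i_1,\ldots,i_m$. Comparing $S$ with $\{i_1,\ldots,i_m\}$ in the definition of $p_m$, we also get
\begin{equation}\label{eq:rank}
q_S(y)\leq L^{2n+1}|\phi_{i_m}(y)|.
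\end{equation}

\textit{Step 4: Descent.} Let $h\in\R^S$ agree with $u$ on $S$, and put
\[
\omega:=\Gamma[k]+\|w\|_1+\sum_{l>m}|u_{i_l}|,\qquad\text{so that}\qquad\Gamma[k]+\|v-h\|_1\leq\omega .
\]
A link at time $k$ contributes at most $\frac12(y_i+h_i-y_j-h_j)^2$ to $Q(y+h)$. A critical edge that is not a link contributes at most $\frac12\omega^2$. Hence, by \eqref{eq:u},
\begin{align*}
Q(y+h)&\leq Q(y)-\sum_ih_i\phi_i+\sum_i(n_i-1)h_i^2+n^2\omega^2\\
&\leq Q(y)-\frac1n\sum_ih_i\phi_i+n^2\omega^2 .
\end{align*}
All the products $h_i\phi_i$ are non-negative, and $h\in\R^S$. With $a:=1/(nL^2)$, we deduce that
\[
q_S(y+h)^2\leq q_S(y)^2-a|u_{i_m}\phi_{i_m}|+n^2\omega^2 .
\]
Here $a|u_{i_m}\phi_{i_m}|\leq a\phi_{i_m}^2\leq q_S(y)^2$ by Lemma~\ref{lem:qS}(a). Taking square roots and using \eqref{eq:rank} gives
\[
q_S(y+h)\leq q_S(y)-a'|u_{i_m}|+n\omega,\qquad a':=\frac{a}{2L^{2n+1}} .
\]
(If $q_S(y)=0$, then $u_{i_m}=0$ and the inequality still holds.) By Lemma~\ref{lem:qS}(b), $q_S(y+v)\leq q_S(y+h)+L\omega$. Therefore,
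\begin{equation}\label{eq:descent}
p_m(y[k+1])\leq\theta^{|S|}q_S(y+v)\leq p_m(y[k])-\theta^na'|u_{i_m}|+(n+L)\omega .
\end{equation}

\textit{Step 5: Summation.} Let $T_m$ be the sum over $k$ of $|u_{i_m}[k]|$, where the ordering is recomputed at each time. Summing \eqref{eq:descent}, and using \eqref{eq:paid} and $0\leq p_m\leq Lb_*$, we obtain
\[
\theta^na'\,T_m\leq Lb_*+(n+L)\Big(C_1+\sum_{l>m}T_l\Big).
\]
This bounds $T_n,T_{n-1},\ldots,T_1$ in turn by constants. Since $\sum_k\|u[k]\|_1=\sum_mT_m$, the proof is complete.
\end{proof}

Corollary~\ref{cor:fluct} turns this local bound into a global one.

\begin{proposition}\label{prop:line}
Let $d=1$. Then $K(1)$ is at most a constant that depends only on $\Gph$ and the confidence bounds, and not on the initial state or the inertias.
\end{proposition}
\begin{proof}
Let $\bar R$ be the largest confidence bound (if there is no edge, no agent moves). Sort the initial opinions, and split them into groups at every gap larger than $\bar R$. By induction on time, each group stays in its initial convex hull and never links to another group. Translating the groups separately, while keeping these gaps larger than $\bar R$, changes no step. We may therefore assume that $x[k]$ stays in the cube $[0,n(\bar R+1)]^n$.

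Cover this cube by finitely many of the open balls given by Lemma~\ref{lem:local}, and let $C$ be the largest of their constants. By Lebesgue's number lemma, there is an $\epsilon_0>0$ such that, for each point of the cube, all points of the cube at $\|\cdot\|_\infty$-distance less than $\epsilon_0$ from it lie in one ball of the cover.

Put $t_0:=0$, and let $t_{l+1}$ be the first time $k>t_l$ with $\|x[k]-x[t_l]\|_\infty\geq\epsilon_0$, or $\infty$ if there is none. By Corollary~\ref{cor:fluct}, at most $2^{6n^4}\En_{\max}/\epsilon_0^2$ of the times $t_1,t_2,\ldots$ are finite. The states $x[k]$ with $t_l\leq k<t_{l+1}$ lie in one ball, so the steps between them have total length at most $C$. The step into $t_{l+1}$ has total length at most $n\bar R$. Hence $K(1)\leq(1+2^{6n^4}\En_{\max}/\epsilon_0^2)(C+n\bar R)$.
\end{proof}

\subsection{Lower Bound in the Plane}

In the plane, an agent can oscillate tangentially to the confidence circles of two other agents. Making and breaking these two links then requires displacements only of the order of the square of the amplitude. The next construction exploits this.

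\begin{proposition}\label{prop:plane}
There is an inertial HK system with $n=9$ and $d=2$, with $\Gph$ complete and all confidence bounds equal to $1$, whose influence graph changes at every step and for which $K(s)=\infty$ for every $s<2$.
\end{proposition}
\begin{proof}
Write $F_i:=\sum_{j\in\Nb_i}(x_j-x_i)$. Agent $i$ can take the step $\mu F_i$ for any $\mu\in[0,1/n_i]$.

\textit{Step 1: A reference configuration.} Agents $7$, $8$ and $9$ have inertia $0$ throughout, and sit at $(0.2,0)$, $(-0.6,0)$ and $(-1.9,0.3)$, respectively. The other agents will stay close to the following points.
\begin{center}
\begin{tabular}{c|c|c|l}
$i$ & reference point & permanently linked to & $F_i$ at the reference configuration\\\hline
$1$ & $(0,0)$ & $4,5,7,8$ & (not needed)\\
$2$ & $(1,0)$ & $7$ & $(-0.8,0)$ when not linked to $1$\\
$3$ & $(-1,0)$ & $6,8,9$ & $(-0.4,0)$ when linked to $1$\\
$4$ & $(0.2,0.9)$ & $1,7$ & $(-0.2,-1.8)$\\
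$5$ & $(0.2,-0.9)$ & $1,7$ & $(-0.2,1.8)$\\
$6$ & $(-1.9,-0.3)$ & $3,9$ & $(0.9,0.9)$
\end{tabular}
\end{center}
The only pairs at distance exactly $1$ are $\{1,2\}$ and $\{1,3\}$. In a small neighborhood $U$ of this configuration, all other links of agents $1,\ldots,6$ are therefore as listed, every $n_i$ is at most $7$, and the vectors $F_i$ are as close to the listed values as we wish.

\textit{Step 2: The prescribed motion.} We index time by $k\geq k_0$, where $k_0$ is large. Define
\[
\Delta_k:=\frac1{k\log^2k},\qquad\eta_k:=\frac1{\sqrt k\log^2k},\qquad\rho_k:=\sum_{l\geq k}\Delta_l,\qquad m_k:=\frac{\rho_k+\rho_{k+1}}2 .
\]
Note that $\rho_k\to0$, and that $\eta_k^2$, $\eta_k-\eta_{k+1}$ and $\Delta_k-\Delta_{k+1}$ are all positive and $o(\Delta_k)$. We prescribe
\[
\begin{array}{llll}
k\text{ even:}&x_1[k]=(\rho_k,5\eta_k),&x_2[k]=(1+m_k,0),&x_3[k]=(-1+m_{k-1},0),\\[2pt]
k\text{ odd:}&x_1[k]=(\rho_k,4\eta_k),&x_2[k]=(1+m_{k-1},0),&x_3[k]=(-1+m_k,0).
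\end{array}
\]
We also require that the second coordinate of $x_6[k]$ be $-0.3-5\eta_k$, and that $x_4[k]+x_5[k]=\sigma[k]$, where
\begin{equation}\label{eq:sigma}
\sigma[k]:=(0.4,0)+4x_1[k]+7\big(x_1[k+1]-x_1[k]\big)-\mathbf 1_{\{k\text{ even}\}}\big(x_2[k]+x_3[k]-2x_1[k]\big).
\end{equation}

For even $k$, the horizontal distances from agent $1$ to agents $2$ and $3$ are $1-\Delta_k/2$ and $1-\Delta_{k-1}/2$. For odd $k$, they are $1+\Delta_{k-1}/2$ and $1+\Delta_k/2$. Since $\eta_k^2=o(\Delta_k)$, agent $1$ is linked to both $2$ and $3$ at even times, and to neither at odd times.

The first coordinate of $\sigma[k]$ is $0.4+4\rho_k+o(\Delta_k)-7\Delta_k$. The second is $28\eta_{k+1}-5\eta_k$ for even $k$ and $35\eta_{k+1}-12\eta_k$ for odd $k$, and both expressions equal $23\eta_k+o(\Delta_k)$. Consequently,
\begin{equation}\label{eq:dsigma}
\sigma[k+1]-\sigma[k]=\Delta_k\big((-4,0)+o(1)\big).
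\end{equation}
Initially, we place agents $4$ and $5$ at their reference points shifted by $(\sigma[k_0]-(0.4,0))/2$, and agent $6$ at $(-1.9,-0.3-5\eta_{k_0})$.

\textit{Step 3: The motion is admissible.} Suppose that the prescription holds at time $k$ and that $x[k]\in U$. We choose steps so that it holds at time $k+1$.
\begin{itemize}
\item Agent $1$ takes the step $F_1/7$. Since $x_7+x_8=(-0.4,0)$, equation \eqref{eq:sigma} says precisely that this leads to the prescribed $x_1[k+1]$.
\item Agent $2$ has to move only when $k$ is odd, by $O(\Delta_k)$ to the left. At such times $F_2=x_7-x_2$ is horizontal and close to $(-0.8,0)$.
\item Agent $3$ has to move only when $k$ is even, by $O(\Delta_k)$ to the left. At such times $F_3$ is close to $(-0.4,0)$, and its second coordinate is $5\eta_k+(-0.3-5\eta_k)+0.3=0$.
\item At the reference configuration, $F_4$ and $F_5$ are linearly independent and $10F_4+10F_5=(-4,0)$. By \eqref{eq:dsigma}, for small $U$ and large $k_0$ we can write $\sigma[k+1]-\sigma[k]=\mu_4F_4+\mu_5F_5$ with $\mu_4,\mu_5\in[9\Delta_k,11\Delta_k]$. Agents $4$ and $5$ take the steps $\mu_4F_4$ and $\mu_5F_5$.
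\item Agent $6$ takes the positive multiple of $F_6$ whose second coordinate is $5(\eta_k-\eta_{k+1})$.
\end{itemize}
For agents $2,\ldots,6$, the multipliers are non-negative and $O(\Delta_k)$, hence at most $1/7$ when $k_0$ is large. Summing these steps and using the formula for $x_1$, we see that every agent stays within $O(\rho_{k_0}+\eta_{k_0})$ of its reference point, with a constant independent of $k$ and $k_0$. For large $k_0$ this gives $x[k+1]\in U$, and the induction continues.

The links $\{1,2\}$ and $\{1,3\}$ change their status at every step. The vertical step of agent $1$ at time $k$ has length $(1+o(1))\eta_k$, and $\sum_k\eta_k^s=\infty$ for every $s<2$.
\end{proof}

Agent $1$ in this example takes $\epsilon^{-2+o(1)}$ steps of length at least $\epsilon$. So the power of $\epsilon$ in Corollary~\ref{cor:fluct} is optimal for $d\geq2$. Combining the two subsections, we obtain the exact range of finite kinetic energies.

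\begin{corollary}
Let $s>0$. For $d=1$, every inertial HK system has $K(s)<\infty$ if and only if $s\geq1$. For each $d\geq2$, every inertial HK system has $K(s)<\infty$ if and only if $s\geq2$.
\end{corollary}
\begin{proof}
Step lengths are bounded, so finiteness of $K(s)$ passes to larger $s$. Sufficiency thus follows from Proposition~\ref{prop:line} and Lemma~\ref{lem:energy}. For $d\geq2$, necessity follows from Proposition~\ref{prop:plane} by embedding the plane in $\R^d$. For $d=1$, take two agents with confidence bound $1$, starting at $0$ and $1$. Keep the first fixed, and let the second take steps of length $c/((k+2)\log^2(k+2))$ toward it. These steps are admissible for small $c>0$, and they give $K(s)=\infty$ for all $s<1$.
\end{proof}

\section{CONCLUSION AND FUTURE DIRECTIONS}\label{sec:conclusion}

We have shown that inertial HK dynamics always converge. Differences in how strongly the agents respond cannot sustain an oscillation, however they vary in time, although differences in how far the agents listen can~\cite{ET}. We have also found the threshold exponent of the kinetic energy, which is $1$ on the line and $2$ in every higher dimension.

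Our constants are probably far from optimal. We do not know whether the factor $2^{6n^4}$ in \eqref{eq:main} can be replaced by a polynomial in $n$, and the constant in Proposition~\ref{prop:line} comes from compactness and is not explicit. It would also be interesting to treat influence weights that decay continuously with distance. In that case the averaging rules no longer form a finite set, and the labeling argument of Lemma~\ref{lem:confine} does not apply.

\begin{thebibliography}{99}
\small
\bibitem{BBCN} A.~Bhattacharyya, M.~Braverman, B.~Chazelle, and H.~L. Nguyen. On the convergence of the Hegselmann-Krause system. In \emph{Innovations in Theoretical Computer Science}, pages 61--66, 2013.
\bibitem{BS} A.~Bhattacharyya and K.~Shiragur. How friends and non-determinism affect opinion dynamics. arXiv:1503.01720, 2015.
\bibitem{Cha} B.~Chazelle. The total $s$-energy of a multiagent system. \emph{SIAM J. Control Optim.}, 49(4):1680--1706, 2011.
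\bibitem{CW} B.~Chazelle and C.~Wang. Inertial Hegselmann-Krause systems. \emph{IEEE Trans. Automat. Control}, 62(8), 2017. arXiv:1502.03332.
\bibitem{ET} S.~R. Etesami and B.~Touri. Heterogeneous Hegselmann-Krause dynamics need not converge. arXiv:2610.20783, 2026.
\bibitem{For} S.~Fortunato. On the consensus threshold for the opinion dynamics of Krause-Hegselmann. \emph{Internat. J. Modern Phys. C}, 16, 2005.
\bibitem{GT} C.~S. G\"unt\"urk and N.~T. Thao. Unrestricted iterations of relaxed projections in Hilbert space: regularity, absolute convergence, and statistics of displacements. Preprint, 2019.
\bibitem{HOW} P.~Hegarty, D.~Ognissanti, and E.~Wedin. Non-convergence in heterogeneous Hegselmann-Krause dynamics: the bounded influence model. arXiv:2610.37246, 2026.
\bibitem{HK} R.~Hegselmann and U.~Krause. Opinion dynamics and bounded confidence: models, analysis and simulation. \emph{J. Artificial Societies and Social Simulation}, 5(3), 2002.
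\bibitem{HT} J.~M. Hendrickx and J.~N. Tsitsiklis. Convergence of type-symmetric and cut-balanced consensus seeking systems. \emph{IEEE Trans. Automat. Control}, 58(1), 2013.
\bibitem{Hof} A.~J. Hoffman. On approximate solutions of systems of linear inequalities. \emph{J. Res. Nat. Bur. Standards}, 49:263--265, 1952.
\bibitem{KKM} B.~Kirchheim, E.~Kopeck\'a, and S.~M\"uller. Do projections stay close together? \emph{J. Math. Anal. Appl.}, 350, 2009.
\bibitem{Li1} H.-L. Li. Mixed Hegselmann-Krause dynamics. \emph{Discrete Contin. Dyn. Syst. Ser. B}, 27, 2022.
\bibitem{Li2} H.-L. Li. Mixed Hegselmann-Krause dynamics II. \emph{Discrete Contin. Dyn. Syst. Ser. B}, 28, 2023.
\bibitem{Lor} J.~Lorenz. A stabilization theorem for dynamics of continuous opinions. \emph{Physica A}, 355:217--223, 2005.
\bibitem{Mar} A.~Martinsson. An improved energy argument for the Hegselmann-Krause model. \emph{J. Difference Equ. Appl.}, 22, 2016. arXiv:1501.02183.
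\bibitem{Mes} R.~Meshulam. On products of contractions. \emph{Discrete Math.}, 154:307--310, 1996.
\bibitem{PFT} R.~Parasnis, M.~Franceschetti, and B.~Touri. On the convergence properties of social Hegselmann-Krause dynamics. arXiv:1909.03485, 2019.
\bibitem{PZ} A.~V. Proskurnikov and I.~Zabarianska. Cycles of arbitrary period in multidimensional heterogeneous Hegselmann-Krause dynamics. arXiv:2611.21656, 2026.
\bibitem{RMF} M.~Roozbehani, A.~Megretski, and E.~Frazzoli. Lyapunov analysis of quadratically symmetric neighborhood consensus algorithms. In \emph{IEEE Conference on Decision and Control}, 2008.
\end{thebibliography}

\end{document}
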